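\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}_\varepsilon}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\oi}{{\bar\imath}}

\title{False-name-proof Mechanisms Lose a Polynomial Factor\\ Even Without Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much social surplus must be given up to make an auction
false-name-proof. When bidders have gross substitutes valuations, nothing is
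lost, since the VCG mechanism is false-name-proof. The known polynomial loss
relies on bidders for whom items are complements.

We prove that complements are not needed. For $m$ items and fractionally
subadditive (XOS) bidders, every deterministic or universally false-name-proof
mechanism has approximation ratio $m^{\Omega(1)}$. The bound assumes nothing
about computation, symmetry, or independence of irrelevant goods. For every
fixed $\varepsilon>0$, it holds even if all valuations are within a factor
$1+\varepsilon$ of unit-demand, and even if a manipulation may gain a
$10^{-7}\varepsilon$ fraction of the bidder's value. If it may gain an
$\varepsilon$ fraction, the ratio drops to $1+\varepsilon$. We then derive the
same lower bound for hiring a team to perform $m$ tasks with a reserve cost.
\end{abstract}

\section{Introduction}

An auctioneer on the Internet rarely knows which bids come from the same
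person. A mechanism is \emph{false-name-proof} if one truthful bid is a dominant
strategy even for an agent who can bid under any number of names. Yokoo, Sakurai
and Matsubara~\cite{YSM} showed that no combinatorial auction is both
false-name-proof and efficient. This raises the question of how much surplus a
false-name-proof mechanism can retain.

Iwasaki, Kempe, Salek and Yokoo~\cite{IKSY} brought false names to the problem
of \emph{hiring a team}. For agents who own several elements, they gave a
mechanism with a reserve cost, and found in simulations that its surplus is
within a small constant factor of that of the Vickrey-Clarke-Groves (VCG)
mechanism. They also identified the obstacle to impossibility results for such
agents: there is no usable description of truthful mechanisms with many private
parameters.

For combinatorial auctions, the question is understood at two extremes. If all
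valuations are gross substitutes, VCG is false-name-proof~\cite{LLN}. If bidders
may insist on whole bundles, a factor linear in the number of items is lost,
under additional assumptions on the mechanism~\cite{ICO}. Between these extremes
lie the \emph{complement-free} valuations, on which much of algorithmic
mechanism design has concentrated. For them, simple auctions have nearly
efficient equilibria even when false names are
available~\cite{AV,CKS,FFGL}. It is therefore natural to hope for a
false-name-proof mechanism with a constant or polylogarithmic ratio.

\subsection{Our contributions}

Our main result (Theorem~\ref{thm:main}) rules out such a mechanism. For XOS
valuations, and hence for subadditive ones, every deterministic
false-name-proof mechanism loses a factor $m^{\Omega(1)}$. So does every
probability distribution over such mechanisms. Selling all items as one bundle
loses at most a factor $m$, so the best ratio is $m^{\Theta(1)}$. To our
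knowledge, no lower bound growing with $m$ was known for a complement-free
class.

The loss appears arbitrarily close to the simplest gross substitutes domain.
All valuations in the proof are within a factor $1+\varepsilon$ of unit-demand,
and the exponent is $\Omega(1/\log(2/\varepsilon))$. The bound also holds for
approximately false-name-proof mechanisms, and the slack it tolerates is optimal
up to a constant factor (Proposition~\ref{prop:slack}).
Corollary~\ref{cor:team} transfers it to hiring a team with a reserve cost.

The proof does not characterize truthful mechanisms. It follows the supply of
items that a newcomer can buy cheaply, which must be large in any mechanism
with a good ratio. We show that a constant number of random bidders destroy a
constant fraction of this supply, and then repeat this at $\Omega(\log m)$ price
scales. The single step rests on two observations.

First, a false-name-proof mechanism must keep some bundles expensive even when
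the bidder who asked for them can no longer use them. Otherwise, two names of
one agent could free ride on each other. A bid therefore leaves a trace in the
prices faced by others, and this trace is not revealed by what the bidder buys.

Second, two bidders can be made to read each other's traces. Each has many
nearly equivalent options, and the other's trace decides which one is best. We
arrange that both best options need the same item. The prices faced by a bidder
do not depend on her own bid, so they cannot anticipate which item this will
be. If the supply has not shrunk, both bidders can afford the item, and both
must receive it.

\subsection{Related Work}

Yokoo et al.~\cite{YSM} proved that VCG is false-name-proof when the optimal
surplus is submodular in the set of bidders. Lehmann, Lehmann and
Nisan~\cite{LLN} established false-name-proofness for gross substitutes, and
showed that VCG can be manipulated by submodular bidders. The closest lower
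bound to ours is due to Iwasaki et al.~\cite{ICO}. They showed that
deterministic symmetric mechanisms satisfying independence of irrelevant goods
retain at most a fraction $2/(m+1)$ of the optimum. Their exponent is much
better than ours, but their instances use complementarities. Pan et
al.~\cite{PMSM} characterized the non-wasteful symmetric Sybil-proof mechanisms
for one item. For path auctions, Du et al.~\cite{DSS} ruled out efficient
false-name-proof mechanisms, and \cite{IKSY} proved an exponential lower bound
on overpayment.

Positive results beyond gross substitutes use weaker solution concepts.
Alkalay-Houlihan and Vetta~\cite{AV} bounded the inefficiency of equilibria of
VCG with false names, and Gafni et al.~\cite{GLT,GT} studied Bayesian and
risk-averse bidders. Without false names, VCG is optimal, and universally
truthful mechanisms reach a ratio of $\mathrm{poly}(\log\log m)$ for subadditive
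bidders even with polynomial communication~\cite{AKS}. Roughgarden,
Talgam-Cohen and Vondr\'ak~\cite{RTV} asked which algorithmic guarantees
survive pointwise perturbations of gross substitutes. We use their notion of
closeness.

Several of our ingredients are known. Describing a false-name-proof mechanism by
bundle prices is due to Yokoo~\cite{Y03}. Compounding a constant loss through
repeated false-name deviations is the idea behind the lower bound
of~\cite{IKSY}. Free riding between two names is the classical attack on
VCG~\cite{YSM,LLN}. Confronting a bidder with an identical copy, and adding a
constant to a valuation on nonempty sets, are standard devices.

\section{Preliminaries}

The set of items is $M=\{1,\dots,m\}$. A valuation is \emph{XOS} if it is the
maximum of finitely many nonnegative additive functions. It is
\emph{unit-demand} if it has the form $u(S)=\max_{j\in S}u_j$, with
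$u(\emptyset)=0$. The XOS class contains the unit-demand valuations and is
closed under sums and maxima. It is also closed under truncation
$v\mapsto\min(v,a)$: for each set $S$, scale down the additive function that
attains $v(S)$, restricted to $S$.

For $0<\varepsilon\le1$, let $\V$ consist of the XOS valuations $v$ with
$v(M)\le m$ such that $u\le v\le(1+\varepsilon)u$ for some unit-demand $u$. All
bids will come from $\V$. A lower bound for this domain applies to every larger
one.

A \emph{bid} $b$ consists of a name, taken from an infinite set, and a valuation
$v_b$. A \emph{profile} is a finite set of bids with distinct names. We write
$N+G$ for the union of two profiles with no name in common, and
$\val(G)=\sum_{b\in G}v_b(M)$. A deterministic \emph{mechanism} assigns to the
bids of each profile $N$ disjoint bundles $S_b(N)$ and payments
\[
0\le p_b(N)\le v_b(S_b(N)).
\]
It may depend on the names in any way.

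\begin{definition}
A mechanism is \emph{$\zeta$-false-name-proof} if, for every profile $N$, every
bid $b$ with valuation $v$, and every profile $T$, where neither $b$ nor $T$
uses a name of $N$,
\[
v(S_b(N+b))-p_b(N+b)\ \ge\
v\Big(\bigcup_{t\in T}S_t(N+T)\Big)-\sum_{t\in T}p_t(N+T)-\zeta\,v(M).
\]
It is \emph{false-name-proof} if this holds with $\zeta=0$. A randomized
mechanism is \emph{universally} $\zeta$-false-name-proof if it is a distribution
over deterministic ones.
\end{definition}

\begin{example}\label{ex:vcg}
There are three items, and $H$ is large. On nonempty sets $S$, one bidder has
the value $H+\max(2|S\cap\{1,2\}|,\ 3|S\cap\{3\}|)$, and a second has the value
$H+2|S\cap\{1,2\}|$. Under VCG, the second bidder wins $\{1,2\}$ and pays $1$.
Suppose that she instead bids $H+2|S\cap\{1\}|$ and $H+2|S\cap\{2\}|$ under two
names. Either name alone already pushes the first bidder to item $3$. She
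therefore wins $\{1,2\}$ and pays nothing.
\end{example}

\subsection{Efficiency and Prices}

The \emph{surplus} of a mechanism on $N$ is $\sum_b v_b(S_b(N))$, and
$\mathrm{OPT}(N)$ is the largest surplus of any allocation. The
\emph{approximation ratio} is the supremum over $N$ of $\mathrm{OPT}(N)$ divided
by the expected surplus.

Fix a deterministic $\zeta$-false-name-proof mechanism. The \emph{price}
$P_N(S)$ is the infimum of $\sum_{t\in T}p_t(N+T)$ over all profiles $T$ whose
bids together win a superset of $S$ in $N+T$. If there is no such $T$, the price
is $\infty$. Prices are nonnegative and monotone in $S$, and
$P_N(\emptyset)=0$.

\begin{lemma}\label{lem:prices}
\begin{enumerate}
\item[(a)] $P_N(S)\le P_{N+G}(S)+\val(G)$ for all $N$, $G$ and $S$.
\item[(b)] A bid $b$ with valuation $v$ that is added to $N$ obtains utility at
least $v(S)-P_N(S)-\zeta v(M)$, for every $S$.
\end{enumerate}
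\end{lemma}

\begin{proof}
If $T$ wins a superset of $S$ against $N+G$, then so does $G+T$ against $N$, and
the bids of $G$ pay at most $\val(G)$. This gives (a). Part (b) is the
definition of $\zeta$-false-name-proofness together with the monotonicity of
$v$.
\end{proof}

We measure the cheap supply in two ways. Let $k=\lceil m^{1/4}\rceil$, and let
$Z_1,\dots,Z_k$ be independent uniformly random items. For $z>0$, define
\begin{align*}
\theta(N,z)&=\tfrac1m\,\big|\{j: P_N(\{j\})\le z\}\big|,\\
\beta(N,z)&=\tfrac1k\,\E\Big[\max_{S:\,P_N(S)\le z}\big|\{t: Z_t\in S\}\big|\Big],
\end{align*}
and put $\Phi(N,z)=\beta(N,z)\,\theta(N,z)$. Both measures are nondecreasing in
$z$. Monotonicity of prices gives $\beta\le\theta\le1$. By
Lemma~\ref{lem:prices}(a),
\begin{equation}\label{eq:mono}
\beta(N+G,z)\le\beta(N,z+\val(G)),\qquad
\theta(N+G,z)\le\theta(N,z+\val(G)).
\end{equation}

\begin{definition}
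A \emph{$(C,\lambda)$-reducer for $(\rho,\tau)$ at scale $s$} is a random
profile $G$, with finite support and with $\val(G)\le(C-1)s$ always, that has
the following property. For every deterministic $\zeta$-false-name-proof
mechanism and every profile $N$ that avoids the names $G$ can use,
\[
\beta(N,Cs)\le\rho\ \text{ and }\ \theta(N,Cs)\le\tau
\quad\Longrightarrow\quad
\E\,\Phi(N+G,s)\le\lambda\rho\tau .
\]
\end{definition}

A reducer depends on neither the mechanism nor $N$. Permuting names preserves
the class of mechanisms, so different reducers can be given disjoint sets of
names.

We will use McDiarmid's inequality~\cite{McD}. Suppose that changing one of $n$
independent variables changes a function $h$ by at most $d$. Then $h-\E h$ is
at least $a>0$ with probability at most $\exp(-2a^2/(nd^2))$, and the same bound
holds for $\E h-h$.

\section{A Constant-Factor Loss of Supply}\label{sec:basic}

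In this section and the next, $\zeta\le10^{-7}\varepsilon$. We set $c=10^{-11}$
and $C_0=2\cdot10^9/\varepsilon$, and make no attempt to optimize constants.

\begin{theorem}\label{thm:basic}
There is an absolute constant $m_0$ such that the following holds for
$m\ge m_0$. For all $\rho,\tau\in[m^{-1/10},1]$ and all $s>0$ with $C_0s\le m$,
there is a $(C_0,1-c)$-reducer for $(\rho,\tau)$ at scale $s$.
\end{theorem}

The proof occupies this section. All $o(1)$ terms are bounded by functions of
$m$ alone.

\subsection{The construction}

Let $\eta=10^{-4}$, and choose the unit of money so that $s=\eta$. Then
$L:=C_0s=2\cdot10^5/\varepsilon$. For an XOS function $f$, define its
\emph{lift}
\[
\hat f(S)=\min(f(S),250)+H\cdot\ind{S\neq\emptyset},\qquad H=250/\varepsilon .
\]
The lift is XOS, and lies between $H$ and $(1+\varepsilon)H$ on nonempty sets.
Moreover, $\hat f(M)\le500/\varepsilon<L$, and $L$ is at most $m$ in the
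original unit. Hence lifts belong to $\V$. Note that $\zeta\hat f(M)\le\eta$,
and that $200$ lifted bids have total value at most $L/2$.

We identify a tuple $Z$ of items with the additive function
\[
Z(S)=\frac{|\{t:Z_t\in S\}|}{\rho k}.
\]

\paragraph{Targets and codewords.}
Let $q$ be a prime in $[4m,8m]$, and let $\ell=\lfloor q/(2\tau m)\rfloor$. For
$y=(y_1,y_2)\in\mathbb{Z}_q^2$, the \emph{target} $Q_y$ is the set of items $j$
with $(y_1j+y_2)\bmod q<\ell$. For uniform $y$, the events $j\in Q_y$ are
pairwise independent~\cite{CW}. Each has probability $\pi=\ell/q$, and
\begin{equation}\label{eq:pi}
1/4\le\pi\tau m\le1/2 .
\end{equation}
Fix words $w^y\in\{1,\dots,20\}^{10k}$, one for each $y$, any two of which agree
in at most $k$ positions. Such words exist for large $m$, because two random
words violate the condition with probability at most $e^{-k/20}$.

\paragraph{Random choices.}
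Choose the following independently and uniformly: an index
$x\in\mathbb{Z}_q^2$, and for each $i\in\{1,2\}$,
\begin{itemize}
\item three \emph{blocks} $Y_i^1,Y_i^2,Y_i^3\in M^{10k}$ and an index
$\sigma_i\in\{1,2,3\}$;
\item $190$ \emph{decoys} $D_i^1,\dots,D_i^{190}\in M^k$.
\end{itemize}
Write $\oi=3-i$. The \emph{table} $X_i$ has $20$ rows and $10k$ columns. In
column $t$, the cell in row $w^x_t$ holds the $t$-th entry of
$Y_\oi^{\sigma_\oi}$. The other $190k$ cells, called decoy cells, hold the
entries of $D_i^1,\dots,D_i^{190}$ in a fixed order.

For each $y$, let $X_i^y$ be the tuple of $190k$ items obtained from $X_i$ by
deleting row $w^y_t$ from each column $t$. Thus $X_i^x$ consists of exactly the
decoys. For $y\neq x$, the tuple $X_i^y$ includes at most $181k$ decoy cells,
and its other entries come from $Y_\oi^{\sigma_\oi}$.

Let $f_i$ be the maximum of the following XOS functions:
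\begin{align*}
&\text{\emph{pair options}}&&12\big(Y_i^t(S)+Y_i^{t'}(S)\big),&&1\le t<t'\le3,\\
&\text{\emph{table options}}&&X_i^y(S)+2\cdot\ind{S\cap Q_y\neq\emptyset},
&&y\in\mathbb{Z}_q^2 .
\end{align*}

\paragraph{The bids.}
For each $i$, we define three kinds of bids.
\begin{itemize}
\item The \emph{main bid} $O_i$ is the lift of $f_i$.
\item The \emph{blocker} $A_i^t$, for $t=1,2,3$, is the lift of $12Y_i^t$.
\item The \emph{probe} $B_i^u$, for $1\le u\le190$, is the lift of $D_i^u$. The
probe $B_i^0$ is the lift of $2\cdot\ind{S\cap Q_x\ne\emptyset}$.
\end{itemize}
Each bid has its own pool of $m$ names, and draws its name from the pool
uniformly and independently.

Let $A$ consist of the four blockers $A_i^t$ with $i\in\{1,2\}$ and
$t\ne\sigma_i$. Define
\[
V_i=A+O_\oi,\qquad
W_i^u=V_i+\{B_i^{u'}:u'\neq u\}\quad(0\le u\le190).
\]
The reducer $G$ is one of the $382$ profiles $W_i^u$, chosen uniformly. It has
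$195$ bids, so $\val(G)\le L/2\le(C_0-1)s$.

\begin{lemma}\label{lem:indep}
For $u\ge1$, the profile $W_i^u$ is independent of $D_i^u$. The profile $W_i^0$
is independent of $x$.
\end{lemma}

\begin{proof}
The decoy $D_i^u$ occurs only in $O_i$ and $B_i^u$, and neither belongs to
$W_i^u$.

In $W_i^0$, the index $x$, the block $Y_i^{\sigma_i}$ and the decoys of $\oi$
enter only through the table $X_\oi$. Given $x$ and all remaining choices, the
cells of this table are independent uniform items. Hence the conditional
distribution of $W_i^0$ is the same for every $x$.
\end{proof}

\subsection{Analysis of the construction}

Fix a mechanism and a profile $N$ with $\beta(N,L)\le\rho$ and
$\theta(N,L)\le\tau$. Let
\[
\Aff=\{S:P_N(S)\le L\},\qquad \Omega=\{j:P_N(\{j\})\le L\}.
\]
We call the sets in $\Aff$ \emph{affordable}. They are all contained in
$\Omega$, and $|\Omega|\le\tau m$.

Every profile that we add to $N$ consists of at most $200$ lifted bids. If $F$
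is such a profile, then everything that its bids win in $N+F$ forms one
affordable set. By Lemma~\ref{lem:prices}(a), every $S$ with $P_{N+F}(S)\le s$
is affordable as well.

We call $f(S)-P_{N+F}(S)$ the \emph{net value} of $S$ for $f$ against $F$, and
define
\[
\gain_F(f)=\max_{S\in\Aff}\big(f(S)-P_{N+F}(S)\big)\ \ge\ 0 .
\]

\begin{lemma}\label{lem:win}
Suppose that $f\le250$ on $\Aff$ and $\gain_F(f)>\eta$. Then a bid $\hat f$
added to $N+F$ wins an affordable set $S$ and pays an amount $p$ such that
\[
f(S)-P_{N+F}(S)\ \ge\ f(S)-p\ \ge\ \gain_F(f)-\eta .
\]
\end{lemma}

\begin{proof}
A set attaining the gain is nonempty, and $\hat f=H+f$ on it.
Lemma~\ref{lem:prices}(b) therefore gives
$\hat f(S)-p\ge H+\gain_F(f)-\eta$. Now use $\hat f(S)\le H+f(S)$ and
$p\ge P_{N+F}(S)$.
\end{proof}

Two identical bids cannot both win more than half of what is affordable. Since
the mechanism may treat names differently, we state this as follows. Let $g$ be
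nonnegative and additive, and suppose that $f\le250$ and $g\le2a$ on $\Aff$.
Call a name \emph{weak} for $(F,f,g,a)$ if the bid $b$ with this name and
valuation $\hat f$ satisfies two conditions:
\begin{itemize}
\item $\gain_{F+b}(f)>\eta$;
\item $g(S)>a$ for every affordable $S$ whose net value for $f$ against $F+b$ is
at least $\gain_{F+b}(f)-\eta$.
\end{itemize}

\begin{lemma}\label{lem:twin}
Among the names not used in $N+F$, at most one is weak for $(F,f,g,a)$.
\end{lemma}

\begin{proof}
Otherwise, add the bid $\hat f$ to $N+F$ under two weak names. By
Lemma~\ref{lem:win}, each copy wins a set on which $g$ exceeds $a$. These two
sets are disjoint and their union is affordable, which contradicts $g\le2a$.
\end{proof}

Let $\Reg$ be the event that the following statements hold for both $i$ and for
\emph{all nine} values of $(\sigma_1,\sigma_2)$.
\begin{enumerate}
\item[(R1)] On $\Aff$, we have $Y_i^t\le10.01$ for all $t$ and $X_i^y\le190.1$
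for all $y$. For $y\ne x$, the decoy cells contribute at most $181.1$ to
$X_i^y$.
\item[(R2)] The name of $A_i^t$ is not weak for $(F,12Y_i^t,Y_i^t,5.005)$, for
any $t$ and any set $F$ of other blockers and main bids.
\item[(R3)] The name of $O_i$ is not weak for $(F,f_i,Y_i^t+Y_i^{t'},10.01)$,
for any $t\neq t'$ and any set $F$ of blockers.
\end{enumerate}
The event $\Reg$ does not depend on $(\sigma_1,\sigma_2)$. Under (R1), the
function lifted in each of our bids is at most $250$ on $\Aff$.

\begin{lemma}\label{lem:reg}
$\Pr[\Reg]=1-o(1)$.
\end{lemma}

\begin{proof}
Let $Z$ be a tuple of at most $nk$ independent uniform items, and let
$h=\max_{S\in\Aff}Z(S)$. Splitting $Z$ into $n$ tuples of length at most $k$ and
using $\beta(N,L)\le\rho$ shows that $\E h\le n$. One entry changes $h$ by at
most $1/(\rho k)$. Hence
\[
\Pr[h>(1+\eta)n]\le\exp(-2\eta^2\rho^2k)\le\exp(-2\eta^2m^{1/20}).
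\]
Given $x$, statement (R1) concerns $O(m^2)$ such tuples, with
$n\in\{10,181,190\}$. So it holds with probability $1-o(1)$.

Statement (R1) does not involve names, and (R2) and (R3) consist of a constant
number of conditions. In each of them, the quadruple does not depend on the name
in question. By Lemma~\ref{lem:twin}, each fails with probability at most $1/m$,
given (R1).
\end{proof}

\begin{lemma}\label{lem:block}
Assume $\Reg$. Let $F$ be a set of blockers and main bids that contains $A_i^t$.
Then, against $F$, every affordable set has net value at most $182$ for each
pair option of $f_i$ that involves $Y_i^t$.
\end{lemma}

\begin{proof}
By (R2), either $\gain_F(12Y_i^t)\le\eta$, or some $S$ with
$Y_i^t(S)\le5.005$ has net value within $\eta$ of this gain. In both cases, the
gain is at most $61$. The other block of the pair contributes at most
$12\cdot10.01<121$.
\end{proof}

Against $V_i$, two of the three blocks of $i$ are blocked, so all pair options
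of $O_i$ are poor. The next lemma shows that the third block nevertheless tends
to stay expensive for the other main bidder. Otherwise, the attack of
Example~\ref{ex:vcg} would succeed. Let $\mathcal{T}$ be the event that
\begin{equation}\label{eq:trace}
\gain_{V_i}\big(12Y_\oi^{\sigma_\oi}\big)\le97\qquad\text{for both }i .
\end{equation}

\begin{lemma}\label{lem:trace}
Fix all random choices except $(\sigma_1,\sigma_2)$, and assume $\Reg$. Then
$\mathcal{T}$ has probability at least $1/3$.
\end{lemma}

\begin{proof}
Fix $i$ and $\sigma_i$. This determines $O_\oi$ and the set $F_0$ of the two
blockers $A_i^t$ with $t\ne\sigma_i$. We show that the inequality
in~\eqref{eq:trace} fails for at most one value of $\sigma_\oi$. It then fails
with probability at most $1/3$ for each $i$, which proves the lemma.

Suppose, without loss of generality, that it fails for $\sigma_\oi=1$ and for
$\sigma_\oi=2$. Let $F=F_0+O_\oi+A_\oi^3$, and consider the profile
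$N+F+A_\oi^1+A_\oi^2$. For $t=1,2$, the blocker $A_\oi^t$ faces exactly the
profile $N+V_i$ that corresponds to $\sigma_\oi=t$. By Lemma~\ref{lem:win}, it
wins a set $S_t$ and pays $p_t$, with $12Y_\oi^t(S_t)-p_t>97-\eta$.

One agent could submit both of these bids. So
$P_{N+F}(S_1\cup S_2)\le p_1+p_2$, and the set $S_1\cup S_2$ is affordable.
Consequently, $\gain_F(f_\oi)>194-2\eta$.

Let $S$ be an affordable set whose net value for $f_\oi$ against $F$ is within
$\eta$ of this gain, and thus above $193$. Table options are worth at most
$192.1$ by (R1). Pair options involving $Y_\oi^3$ have net value at most $182$
by Lemma~\ref{lem:block}. Hence the remaining pair option exceeds $193$ on $S$,
so $Y_\oi^1(S)+Y_\oi^2(S)>16$. This means that the name of $O_\oi$ is weak for
$(F_0+A_\oi^3,\,f_\oi,\,Y_\oi^1+Y_\oi^2,\,10.01)$, contradicting (R3).
\end{proof}

The expensive block now singles out the table option $x$.

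\begin{lemma}\label{lem:decode}
Assume $\Reg$ and $\mathcal{T}$. Every affordable set $S$ that is disjoint from
$Q_x$ has net value at most $191.2$ for $f_i$ against $V_i$.
\end{lemma}

\begin{proof}
Every pair option of $f_i$ involves a block whose blocker is in $V_i$, and so
has net value at most $182$. The table option $x$ is worth at most $190.1$ on
$S$.

For a table option $y\neq x$, the decoy cells contribute at most $181.1$, and
the target contributes at most $2$. The other cells contribute at most
$Y(S)$, where $Y=Y_\oi^{\sigma_\oi}$. Since prices are nonnegative,
\eqref{eq:trace} gives
\[
Y(S)-P_{N+V_i}(S)\le\tfrac1{12}\big(12Y(S)-P_{N+V_i}(S)\big)\le\tfrac{97}{12}<8.1 .
\]
The total is at most $181.1+2+8.1=191.2$.
\end{proof}

It remains to show that option $x$ can be bought, unless the supply has shrunk.

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Suppose for contradiction that $\E\,\Phi(N+G,s)>(1-c)\rho\tau$.
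By~\eqref{eq:mono}, we always have $\beta(N+G,s)\le\rho$ and
$\theta(N+G,s)\le\tau$. Hence the nonnegative variables $1-\beta(N+G,s)/\rho$
and $1-\theta(N+G,s)/\tau$ have expectation at most $c$. For every $i$ and $u$,
it follows that
\begin{equation}\label{eq:deficit}
\E\big[1-\beta(N+W_i^u,s)/\rho\big]\le382c,\qquad
\E\big[1-\theta(N+W_i^u,s)/\tau\big]\le382c .
\end{equation}

\emph{The decoys are cheap.} Let $u\ge1$. By Markov's inequality,
$\beta(N+W_i^u,s)\ge(1-\eta)\rho$ except with probability $382c/\eta$. Condition
on $W_i^u$. By Lemma~\ref{lem:indep}, the maximum of $D_i^u(S)$ over the sets
with $P_{N+W_i^u}(S)\le s$ has mean $\beta(N+W_i^u,s)/\rho$. By McDiarmid's
inequality, it is within $\eta$ of its mean with probability $1-o(1)$. Since
$s=\eta$, we obtain
\begin{equation}\label{eq:decoy}
\gain_{W_i^u}(D_i^u)\ge1-3\eta\qquad\text{for all $i$ and all $u\ge1$,}
\end{equation}
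except with probability $380\cdot382c/\eta+o(1)\le0.015+o(1)$.

\emph{The target is cheap.} Let $\Omega_i=\{j:P_{N+W_i^0}(\{j\})\le s\}$, which
is a subset of $\Omega$. By~\eqref{eq:deficit},
$\E|\Omega_i|\ge(1-382c)\tau m$. Therefore $|\Omega|\ge0.8\,\tau m$ and
$\E|\Omega\setminus\Omega_i|\le382c\,\tau m$. By Lemma~\ref{lem:indep}, $x$ is
independent of $\Omega_i$. Together with~\eqref{eq:pi}, this shows that
\begin{equation}\label{eq:target}
Q_x\cap\Omega\subseteq\Omega_1\cap\Omega_2,
\end{equation}
except with probability $382c$.

\emph{The target often has exactly one affordable item.} Let
$n=|Q_x\cap\Omega|$. Its mean $\mu=\pi|\Omega|$ lies in $[0.2,0.5]$. Pairwise
independence gives
\[
\Pr[n=1]\ \ge\ \E[n-n(n-1)]\ \ge\ \mu-\mu^2\ \ge\ 0.16 .
\]

The events $\{n=1\}$ and $\Reg$ do not depend on $(\sigma_1,\sigma_2)$. By
Lemmas~\ref{lem:reg} and~\ref{lem:trace}, the events $\{n=1\}$, $\Reg$ and
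$\mathcal{T}$ hold together with probability at least $0.16/3-o(1)$. For large
$m$, this exceeds the probability that \eqref{eq:decoy} or~\eqref{eq:target}
fails. Fix an outcome in which all five hold, and let $j^*$ be the only item of
$Q_x\cap\Omega$.

Add all $191$ probes of $i$ to $N+V_i$. The probe $B_i^u$ then faces $N+W_i^u$.
Its gain is at least $1-3\eta$ for $u\ge1$. For $u=0$, its gain is at least
$2-\eta$, because $j^*\in\Omega_i$. By Lemma~\ref{lem:win}, the values of the
probes before lifting, minus their payments, add up to at least
\[
190(1-4\eta)+2-2\eta>191.9 .
\]
The union of their bundles is affordable, and its price against $N+V_i$ is at
most their total payment. Since $X_i^x=\sum_{u\ge1}D_i^u$, the table option $x$
gives $\gain_{V_i}(f_i)>191.9$.

Finally, consider the profile $N+A+O_1+O_2$, in which $O_i$ faces $N+V_i$. By
Lemma~\ref{lem:win}, $O_i$ wins an affordable set of net value above $191.2$. By
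Lemma~\ref{lem:decode}, this set meets $Q_x$. It is contained in $\Omega$, so it
contains $j^*$. Thus both $O_1$ and $O_2$ win the item $j^*$, a contradiction.
\end{proof}

\section{A Polynomial Lower Bound}

\subsection{Composing reducers}

A reducer is tailored to given bounds $(\rho,\tau)$. After it has acted, the new
supply depends on the mechanism and on the random choices, and is unknown to us.
We therefore follow it by one reducer for each possible value on a grid. Doing
so by repeated doubling keeps the cost of the grids small.

\begin{lemma}\label{lem:amplify}
There is an absolute constant $K$ such that the following holds for $m\ge m_0$.
Let $h\ge0$ be an integer with $K2^h\ln(2/\varepsilon)\le\frac1{10}\ln m$. Then
there is a $(C,\lambda)$-reducer for $(1,1)$ at scale $k$, with
$C\le m^{1/10}$ and $\lambda\le\exp(-c\,2^{h-1})$.
\end{lemma}

\begin{proof}
Let $\kappa=c/8$ and $\lambda_h=(1-c/2)^{2^h}/(1+4\kappa)$. Then
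$\lambda_0\ge1-c$ and $\lambda_{h+1}=(1+4\kappa)\lambda_h^2$. Let $\Gamma_h$
consist of the numbers $1,(1+\kappa)^{-1},(1+\kappa)^{-2},\dots$, up to and
including the first one that is at most $\kappa\lambda_h$. All of them are at
least $\kappa\lambda_h/2$. Define
\[
n_h=|\Gamma_h|^2,\qquad C_{h+1}=n_hC_h^2,\qquad
\mu_0=m^{-1/10},\qquad\mu_{h+1}=\frac{2\mu_h}{\kappa\lambda_h}.
\]
We prove by induction on $h$ that a $(C_h,\lambda_h)$-reducer for $(\rho,\tau)$
at scale $s$ exists whenever $\rho,\tau\in[\mu_h,1]$ and $C_hs\le m$. The base
case is Theorem~\ref{thm:basic}.

For the inductive step, let $\rho,\tau\in[\mu_{h+1},1]$ and $C_{h+1}s\le m$, and
drop the subscript $h$. Take the following $(C,\lambda)$-reducers, independently
and with disjoint names:
\begin{itemize}
\item a reducer $G^0$ for $(\rho,\tau)$ at scale $nCs$;
\item for each $(a,b)\in\Gamma^2$, a reducer $G_{a,b}$ for $(a\rho,b\tau)$ at
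scale $s$.
\end{itemize}
Their union $G$ has value at most
$(C-1)nCs+n(C-1)s\le(C_{h+1}-1)s$.

Suppose that $\beta(N,nC^2s)\le\rho$ and $\theta(N,nC^2s)\le\tau$. Put
\[
\beta_0=\beta(N+G^0,nCs)/\rho,\qquad \theta_0=\theta(N+G^0,nCs)/\tau .
\]
Both are at most $1$ by~\eqref{eq:mono}, and $\E[\beta_0\theta_0]\le\lambda$.
Given $G^0$, let $a$ and $b$ be the smallest elements of $\Gamma$ with
$a\ge\beta_0$ and $b\ge\theta_0$. Either one of them is at most
$\kappa\lambda$, or both were rounded up by a factor of at most $1+\kappa$.
Hence $ab\le(1+\kappa)^2\beta_0\theta_0+\kappa\lambda$.

Now condition also on all reducers other than $G_{a,b}$, and let $N'$ consist of
$N$, $G^0$ and these reducers. By~\eqref{eq:mono},
\[
\beta(N',Cs)\le\beta(N+G^0,nCs)\le a\rho,
\]
and likewise $\theta(N',Cs)\le b\tau$. So the conditional expectation of
$\Phi(N+G,s)=\Phi(N'+G_{a,b},s)$ is at most $\lambda ab\rho\tau$. Averaging
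gives
\[
\E\,\Phi(N+G,s)\le\big((1+\kappa)^2+\kappa\big)\lambda^2\rho\tau
\le\lambda_{h+1}\rho\tau ,
\]
which completes the induction.

It remains to bound the parameters. We have
$\ln(1/(\kappa\lambda_h))=O(2^h)$, and thus $\ln n_h=O(h+1)$. Therefore
\[
\ln C_h=2^h\Big(\ln C_0+\sum_{i<h}2^{-i-1}\ln n_i\Big)
\qquad\text{and}\qquad \ln(\mu_h/\mu_0)
\]
are both at most $K2^h\ln(2/\varepsilon)$, for an absolute constant $K\ge1$.
Under the assumption of the lemma, this gives $C_h\le m^{1/10}$, $\mu_h\le1$ and
$C_hk\le m$. Finally, $\lambda_h\le\exp(-c\,2^{h-1})$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:main}
There are absolute constants $\delta_0,K_0>0$ with the following property. Let
$0<\varepsilon\le1$, $m\ge(2/\varepsilon)^{K_0}$, $\zeta\le10^{-7}\varepsilon$
and $\delta=\delta_0/\ln(2/\varepsilon)$. Then there is a distribution over
profiles in $\V$ such that $\E[\mathrm{OPT}]\ge m/2$, while every deterministic
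$\zeta$-false-name-proof mechanism has expected surplus at most $3m^{1-\delta}$.

Consequently, every deterministic or universally $\zeta$-false-name-proof
mechanism on $\V$ has approximation ratio at least $m^\delta/6$.
\end{theorem}

\begin{proof}
Choose $K_0$ large enough that $m\ge m_0$ and that $h=0$ is admissible in
Lemma~\ref{lem:amplify}. Let $G$ be the reducer for the largest admissible $h$.
Then $2^h>\ln m/(20K\ln(2/\varepsilon))$. With $\delta_0=c/(80K)$, we get
$\lambda\le m^{-2\delta}$. Also, $\val(G)\le m^{1/10}k\le\sqrt m$ for large $m$.

The hard profile consists of $G$ and a \emph{crowd} of $\lceil m/k\rceil$ groups
of $k$ bidders each. Every crowd bidder has the valuation $\ind{j\in S}$, for
her own independent uniform item $j$. The optimal surplus is at least the number
of distinct items wanted by the crowd, whose expectation is at least
$(1-1/e)m\ge m/2$.

Fix a deterministic mechanism and a group $T$. Let $Z_1,\dots,Z_k$ be the items
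wanted by $T$, and let $N$ be the rest of the crowd. The bids of $T$ pay at most
$k$ in total. Hence the union $S$ of their bundles has $P_{N+G}(S)\le k$, and
their surplus is at most $|\{t:Z_t\in S\}|$. The $Z_t$ are independent of $N$
and $G$. Using $\beta\le\theta$, the expected surplus of $T$ is at most
\[
k\,\E\,\beta(N+G,k)\ \le\ k\sqrt{\E\,\Phi(N+G,k)}\ \le\ k\,m^{-\delta}.
\]
The last step applies the reducer property for each fixed $N$. Its hypothesis
holds trivially, since $\rho=\tau=1$.

The crowd has at most $2m$ members, and $G$ contributes at most $\sqrt m$. The
expected surplus is therefore at most $2m^{1-\delta}+\sqrt m\le3m^{1-\delta}$.

The distribution does not depend on the mechanism, so the same bound holds for
every distribution over mechanisms. On some profile, the expected surplus is
then at most $6m^{-\delta}$ times the optimum.
\end{proof}

Setting $\varepsilon=1$ and $\zeta=0$ gives the $m^{\Omega(1)}$ bound for XOS
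and subadditive bidders. The slack in Theorem~\ref{thm:main} cannot be raised by
more than a constant factor.

\begin{proposition}\label{prop:slack}
On $\V$, there is a deterministic $\varepsilon$-false-name-proof mechanism with
approximation ratio at most $1+\varepsilon$.
\end{proposition}

\begin{proof}
Replace each reported valuation $v$ by $u_v(S)=\max_{j\in S}v(\{j\})$, and run
VCG. For $v\in\V$, we have $u_v\le v\le(1+\varepsilon)u_v$, which gives the
ratio. Unit-demand valuations are gross substitutes, and VCG is
false-name-proof when all valuations are gross
substitutes~\cite[Section~6]{LLN}. So no manipulation helps with respect to
$u_v$. Since $0\le v-u_v\le\varepsilon v(M)$, none gains more than
$\varepsilon v(M)$ with respect to $v$.
\end{proof}

\section{Hiring a Team with a Reserve Cost}

An auctioneer has $m$ tasks, and can perform any one of them himself at a
reserve cost $r>0$. Each agent has a private list of \emph{plans}, and a plan
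specifies a cost in $[0,r]$ for each task. The agent's cost $\gamma(S)$ for a
set $S$ of tasks is the total cost of $S$ under her best plan for $S$. In the
language of~\cite{IKSY}, she owns one element for each pair of a plan and a
task, element costs are additive, and the auctioneer does not know the set
system in advance. These costs have no economies of scope: for disjoint $S$ and
$S'$, we have $\gamma(S\cup S')\ge\gamma(S)+\gamma(S')$.

Agents report cost functions, possibly under several names. A mechanism assigns
disjoint sets of tasks to the bids, and leaves the rest to the auctioneer. A bid
that receives $S$ is paid at least its reported cost and at most $r|S|$. As in
the experiments of~\cite{IKSY}, the social surplus is the saving over the
reserve, that is, $mr$ minus the total cost incurred.

\begin{corollary}\label{cor:team}
Every deterministic or universally false-name-proof mechanism for this problem
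obtains, on some instance, only an $m^{-\Omega(1)}$ fraction of the optimal
social surplus.
\end{corollary}

\begin{proof}
Choose the unit of money so that $r=m$. Every $v\in\mathcal{V}_1$ is a maximum
of additive functions with coefficients in $[0,r]$. Hence
$\gamma(S)=r|S|-v(S)$ is the cost function of a list of plans.

Run the hiring mechanism on these cost functions. If a bid receives $S$ and is
paid $g$, give it the bundle $S$ and charge it $p=r|S|-g$. Then
$0\le p\le v(S)$. Because bundles are disjoint, an agent's profit from any
collection of bids equals her utility from the corresponding bids in the
auction. The two notions of surplus also coincide. We thus obtain a
false-name-proof auction on $\mathcal{V}_1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}

We showed that false-name-proofness costs a polynomial factor of the surplus
even in the absence of complements. With unit-demand bidders it costs nothing,
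but any fixed relative perturbation of their valuations is enough to cause the
loss. The constant-factor guarantees known for XOS and subadditive bidders in
equilibrium therefore have no counterpart in dominant strategies, for
deterministic or universal mechanisms.

Our exponent is very small, and the true exponent remains open. Two further
cases are not covered by the proof. The first is that of submodular bidders. Our
main bidders lose interest in one block when the others become expensive, and
their valuations are not submodular. The second is that of mechanisms that are
false-name-proof only in expectation. Such a mechanism can resolve the final
conflict by a lottery, and we do not know whether this suffices for a constant
or polylogarithmic ratio.

\end{document}
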